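\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Large deviations with noise on four modes]
{Invariant measures and transition times for 2D Navier-Stokes equations driven by a small noise on four modes}
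\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small noise limit of the Navier-Stokes equation on the two-dimensional torus, with a time independent force and a Gaussian noise which may act on four Fourier modes only. For every viscosity we find an open and dense set of forces with the following property. If all the deterministic trajectories converge to steady states, then the invariant measures satisfy a large deviation principle, with the rate function of Freidlin and Wentzell, whatever the number of steady states. The proof rests on two facts. The degenerate quasi-potential is lower semi-continuous as soon as the linearized equation can be stabilized along the limit set. Moreover, for a generic force every steady state can be stabilized by a single scalar control, acting in a direction prescribed in advance.

We then obtain the exponential asymptotics of the mean transition times between stable states.
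\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^2=\R^2/2\pi\Z^2$. This paper is about the randomly forced Navier-Stokes equation
\[
\partial_tu=\nu\Delta u-(u\cdot\nabla)u-\nabla \pi+h+\sqrt{\eps}\sum_{j=1}^mq_j\,\dot\beta_j(t),\qquad \operatorname{div}u=0,
\]
for velocity fields with zero mean on $\T^2$. The viscosity $\nu>0$ and the force $h=h(\xi)$ are fixed, the $\beta_j$ are independent Brownian motions, and $\eps\to0$. The case we have in mind is $m=4$, with the vector fields $q_j$ given by
\begin{equation}\label{four}
k^\perp\cos (k\cdot\xi),\qquad k^\perp\sin (k\cdot\xi),\qquad k\in\{(1,0),(1,1)\},
\end{equation}
where $k^\perp=(-k_2,k_1)$. This is the highly degenerate noise for which Hairer and Mattingly \cite{HM} proved unique ergodicity at every viscosity. In the space $H$ of square integrable, divergence free fields with zero mean, the equation reads
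\begin{equation}\label{sns}
du+(\nu Au+B(u))\,dt=h\,dt+\sqrt\eps\,Q\,d\beta,\qquad u(0)=x,
\end{equation}
see Section \ref{sec-prel} for the notation. We want to describe its invariant measures $\mu_\eps$, for small $\eps$, when the deterministic equation has more than one limit regime.

For elliptic diffusions in finite dimension the answer is classical \cite[Chapter 6]{FW}. Let $U(x,y)$ be the quasi-potential, that is the least energy that a control has to spend to move the system from $x$ to $y$. If the $\omega$-limit sets lie in finitely many classes $K_1,\dots,K_\ell$, inside which one moves at no cost, then $\{\mu_\eps\}$ satisfies a large deviation principle with rate function
\begin{equation}\label{introrate}
I(y)=\min_{1\le i\le\ell}\big(w_i+U(K_i,y)\big),
\end{equation}
and the weights $w_i$ are computed from the numbers $U(K_i,K_j)$ by minimizing over trees.

Most results for stochastic PDEs concern a single, globally attracting equilibrium, see \cite{So,CR}. For the Navier-Stokes equation with $h=0$, the quasi-potential and the exit problem were analyzed by Brze\'zniak, Cerrai and Freidlin \cite{BCF}, and the large deviations of the invariant measures were obtained in \cite{BC,CP}. The recent criteria in \cite{LTZ,BFZ} also deal with one equilibrium. Martirosyan proved \eqref{introrate} for a damped wave equation with finitely many equilibria and non-degenerate noise \cite{M1}. For the Navier-Stokes equation with a general force he obtained an upper bound, and the full principle when the limit set is a point \cite{M2}. Liu, Lu, Shi and Wang \cite{LLSW} allow a noise of finite rank, provided that it acts on all the determining modes, whose number grows as $\nu$ decreases. They too obtain an upper bound in general, and a matching lower bound when the attractor is a point. Finally, Lian, Liu, Lu and Zhang \cite{LLLZ} show that $\mu_\eps$ concentrates near a given equilibrium, for a specially constructed force and a suitably tuned noise on six modes. To our knowledge, the validity of \eqref{introrate} for the Navier-Stokes equation with several limit regimes has remained open, and in particular so for the noise \eqref{four}.

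\medskip

Our purpose is to prove that \eqref{introrate} holds for that noise. More precisely, for every $\nu>0$ there is an open and dense set $\mathcal G\subset H$ such that, if $h\in\mathcal G$ and every deterministic trajectory converges to a steady state, then
\begin{equation}\label{introldp}
\{\mu_\eps\}\ \text{ satisfies a large deviation principle in $H$, with rate function \eqref{introrate}.}
\end{equation}
This is Theorem \ref{main}. There is no restriction on the size of $h$, on the number of steady states or on their unstable dimensions. The same theorem gives \eqref{introldp} for every force, and for classes with arbitrary internal dynamics, if there are finitely many classes and the noise acts on a sufficiently large finite number of modes.

The difficulty lies near the unstable limit sets. The upper bound involves all the paths which start close to such a set, while the lower bound requires that we reproduce these paths from other starting points. With a degenerate noise, the control may have no direct access to the unstable directions which separate two nearby points. In variational terms, $U$ need not coincide with its lower semi-continuous envelope. We show that it does when the linearized equation can be stabilized along the limit set. The reason is that a path of finite action can be far from an uncontrolled trajectory only during a bounded number of time intervals, so that it can be shadowed however long it is. Once this is known, we identify the limit points of $-\eps\log\mu_\eps$ through a system of balance equations. Working with limit points in this way is an idea that we take from Borkar and Sundaresan \cite{BS} and Puhalskii \cite{Pu}.

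It then remains to stabilize the steady states with the fields \eqref{four}. Stabilization by finitely many controls is well understood \cite{BaTr,BT,BRS}, but in these works the controls are chosen according to the flow, and here we cannot choose them. In Theorem \ref{generic} we prove that, given \emph{any} smooth $q\neq0$, for an open and dense set of forces every steady state $u$ satisfies
\begin{equation}\label{introhautus}
\lb p,q\rb\neq0\quad\text{for every non-decaying adjoint eigenfunction $p$ of the linearization at $u$.}
\end{equation}
Thus one prescribed scalar control is generically enough, at any viscosity. If \eqref{introhautus} failed on an open set, first order perturbation theory would give a bilinear identity, which is not contradictory by itself. We differentiate it twice more, along three rapidly oscillating waves which form a triad. The leading term describes the effect of the triad on the large scales, known in physics as the anisotropic kinetic alpha effect \cite{FSS}. We compute it and find that it cannot vanish.

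As an application, we prove in Theorem \ref{transition} that the mean time needed to go from a stable class $K_i$ to another stable class is of order
\[
\exp\Big(\frac1\eps\,\min\big\{U(K_i,K_j)\,:\,j\neq i,\ K_j\text{ stable}\big\}\Big).
\]

\medskip

We close with the limits of these results. As in \cite{FW,M1}, the structure of the deterministic limit set is a hypothesis, and we do not verify it for particular forces. With four modes, we prove generic stabilizability for steady states only. For periodic orbits or more complicated limit sets it remains an assumption in Theorems \ref{ldp} and \ref{transition}. Finally, $\mathcal G$ need not contain forces with special symmetries.

\section{Notation and preliminaries}\label{sec-prel}

We denote by $|\cdot|$ and $\lb\cdot,\cdot\rb$ the norm and the scalar product of $H$. On complex fields, $\lb\cdot,\cdot\rb$ is extended \emph{bilinearly}, and the superscript $t$ denotes transposition with respect to it. We set $A=-\Delta$, $V=D(A^{1/2})$ and $\|u\|=|A^{1/2}u|\ge|u|$. We write $B(u,v)$ for the projection of $(u\cdot\nabla)v$ on $H$, so that $\lb B(u,v),v\rb=0$, and
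\[
B(u)=B(u,u),\qquad L(u)z=\nu Az+B(u,z)+B(z,u).
\]
The projection on the Fourier modes with $|k|\le N$ is $P_N$. Throughout, $h\in H$, $\beta$ is a standard Brownian motion in $\R^m$, and $Q:\R^m\to H$ is a nonzero linear map whose range consists of smooth fields.

For $x\in H$ and $g\in C([0,T];\R^m)$ with $g(0)=0$, let $\Phi(x,g)=v+Qg$, where
\[
v'+\nu A(v+Qg)+B(v+Qg)=h,\qquad v(0)=x.
\]
The solution of \eqref{sns} is $u^\eps_x=\Phi(x,\sqrt\eps\beta)$. As in \cite{BCF}, a pathwise representation of this kind reduces the large deviations on a bounded time interval to the contraction principle. If $g'=f\in L^2(0,T;\R^m)$, then $\Phi(x,g)$ solves the skeleton equation
\begin{equation}\label{skeleton}
u'+\nu Au+B(u)=h+Qf,\qquad u(0)=x.
\end{equation}
We denote this solution by $S_t(x,f)$, we put $S_tx=S_t(x,0)$, and we call
\[
J_T(f)=\frac12\int_0^T|f(t)|^2\,dt,\qquad 0\le T\le\infty,
\]
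the action of $f$. The following facts are standard consequences of the energy and enstrophy estimates, see \cite{Te} and \cite[Chapter 2]{KS}.

\begin{proposition}\label{basic}
\begin{enumerate}
\item The map $\Phi$, with values in $C([0,T];H)$, is Lipschitz continuous on bounded sets. The map $(x,g)\mapsto\Phi(x,g)(1)$ takes bounded sets into bounded subsets of $V$.
\item For every $R>0$, the points $S_t(x,f)$ with $|x|\le R$ and $J_\infty(f)\le R$ are bounded in $H$, for $t\ge0$, and in $V$, for $t\ge1$. There is a ball of $V$ which absorbs all the trajectories $S_tx$.
\item The map $S_T$ is of class $C^1$ on $H\times L^2(0,T;\R^m)$. Its derivative at $(x,f)$ in the direction $(\eta,g)$ is $z(T)$, where
\[
z'+L(S_t(x,f))z=Qg,\qquad z(0)=\eta.
\]
The solution of this linear equation, with any right hand side in $L^2(0,T;H)$, is bounded in $C([0,T];H)\cap L^2(0,T;V)$ by the data, uniformly for $(x,f)$ in bounded sets.
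\end{enumerate}
\end{proposition}

Equation \eqref{sns} has an invariant measure for every $\eps\in(0,1]$, see \cite{KS}. We do not need uniqueness, and $\mu_\eps$ will denote any one of them. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{tight}
The family $\{\mu_\eps\}$ is exponentially tight in $H$.
\end{lemma}

\section{The skeleton equation}

Let $\cO$ be the closure of the union of the $\omega$-limit sets of all the trajectories $S_tx$. This set is compact, $S_t\cO\subset\cO$, and $\dist(S_tx,\cO)\to0$ as $t\to\infty$, for every $x\in H$.

\begin{lemma}\label{entry}
For every $R,\delta>0$ there is $T_*>1$ such that, if $|x|\le R$ and $J_{T_*}(f)\le R$, then $\dist(S_t(x,f),\cO)<\delta$ for some $t\in[1,T_*]$.
\end{lemma}

\begin{proof}
Otherwise, for every $n$ there is such a path which stays at distance at least $\delta$ from $\cO$ during $[1,1+n^2]$. On some subinterval of length $n$ its action is at most $R/n$. The positions at the beginning of these subintervals are bounded in $V$, so that a subsequence converges in $H$ to some $y$. By continuity, $\dist(S_ty,\cO)\ge\delta$ for all $t\ge0$, which is impossible.
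\end{proof}

\begin{definition}\label{defstab}
A point $x\in H$ is \emph{stabilizable} if there are $T>0$ and a bounded linear operator $\Gamma:H\to L^2(0,T;\R^m)$ such that
\begin{equation}\label{stab}
\big\|D_xS_T(x,0)+D_fS_T(x,0)\,\Gamma\big\|_{\mathcal L(H)}<1.
\end{equation}
\end{definition}

\begin{assumption}\label{A1}
Every point of $\cO$ is stabilizable.
\end{assumption}

Here are two sufficient conditions. The first one is the Fattorini-Hautus test, see \cite{BT}.

\begin{proposition}\label{criteria}
\begin{enumerate}
\item A steady state $u$ is stabilizable if $Q^tp\neq0$ for every eigenfunction $p$ of $L(u)^t$ whose eigenvalue has nonpositive real part.
\item There is $N=N(\nu,h)$ such that Assumption \ref{A1} holds whenever the range of $Q$ contains $P_NH$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The operator $L(u)$ is sectorial, with compact resolvent. Write $H=H_u\oplus H_s$, where $H_u$ is the finite dimensional spectral subspace of the eigenvalues with nonpositive real part. By the Hautus test, the projection of the linearized equation on $H_u$ is controllable. Hence there is a control on $[0,1]$, linear and bounded in $\eta$, for which $z(1)\in H_s$. We extend it by zero. As $e^{-tL(u)}$ decays exponentially on $H_s$, \eqref{stab} holds for large $T$.

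(2) Let $x\in\cO$ and $z(t)=D_xS_t(x,0)\eta$. With the right hand side $-z$, the solution of the linearized equation is $(1-t)z(t)$, and it vanishes at $t=1$. If we use $-P_Nz$ instead, the solution at $t=1$ is bounded by $c\,\|(I-P_N)z\|_{L^2(0,1;H)}\le c\,N^{-1}|\eta|$, where $c$ is independent of $x\in\cO$.
\end{proof}

The main result of this section says that paths of bounded action can be shadowed, with constants which do not depend on their duration.

\begin{proposition}\label{shadow}
Let Assumption \ref{A1} hold. For every compact set $C\subset H$ and every $R>0$ there are $r,c,\gamma>0$ with the following property. If $x\in C$, $J_\infty(f)\le R$ and $|\tilde x-x|\le r$, then there is a control $\tilde f$ such that
\[
\|\tilde f-f\|_{L^2(0,\infty)}\le c\,|\tilde x-x|,\qquad
|S_t(\tilde x,\tilde f)-S_t(x,f)|\le c\,e^{-\gamma t}|\tilde x-x|,\quad t\ge0.
\]
\end{proposition}

\begin{proof}
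\emph{Step 1.} For every $y\in H$ there is a pair $(T,\Gamma)$, with $T\ge1$, for which the norm in \eqref{stab} at $y$ is at most $1/4$.

Indeed, for fixed $(T,\Gamma)$ that norm is continuous in the point. As $\cO$ is compact, there are finitely many pairs, a number $\theta<1$ and a neighborhood of $\cO$, at each point of which one of these pairs gives a norm at most $\theta$. The trajectory $S_ty$ lies in this neighborhood for all $t\ge t_0$, for some $t_0\geq1$. We use no control up to time $t_0$ and then apply $n$ of these pairs in succession to the linearized equation. The resulting norm is at most $\theta^n\|D_xS_{t_0}(y,0)\|$.

\emph{Step 2.} Let $C'$ be the closure of the set of all the points $S_t(x,f)$, with $x\in C$, $J_\infty(f)\le R$ and $t\ge0$. It is compact. For $t\ge1$ this follows from the bound in $V$. For $t\le1$ it follows from the continuity of $\Phi$, as the primitives of the controls form a compact subset of $C([0,1];\R^m)$.

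By Step 1, the continuity of the derivatives and the mean value inequality, there are $\rho>0$ and finitely many pairs $(T_j,\Gamma_j)$, with $T_j\ge 1$, such that for every $y\in C'$ we can find $j$ with
\begin{equation}\label{onestep}
|S_{T_j}(y+\eta,g+\Gamma_j\eta)-S_{T_j}(y,g)|\le\tfrac12|\eta|,\qquad |\eta|\le\rho,\quad\|g\|_{L^2(0,T_j)}\le\rho.
\end{equation}

\emph{Step 3.} We construct $\tilde f$ on consecutive intervals $[t_n,t_{n+1}]$, with $t_0=0$. Put $\eta_n=S_{t_n}(\tilde x,\tilde f)-S_{t_n}(x,f)$, choose $j$ corresponding to $y=S_{t_n}(x,f)$, and let $t_{n+1}=t_n+T_j$. If $\|f\|_{L^2(t_n,t_{n+1})}\le\rho$, we set $\tilde f=f+(\Gamma_j\eta_n)(\cdot-t_n)$ on this interval. Otherwise, we set $\tilde f=f$. The second case occurs at most $n_*=2R/\rho^2$ times.

By Proposition \ref{basic} there is $\Lambda\ge1$ such that, as long as $|\eta_n|\le\rho$, in both cases the two solutions differ by at most $\Lambda|\eta_n|$ on $[t_n,t_{n+1}]$. In the first case we also have $|\eta_{n+1}|\le|\eta_n|/2$, by \eqref{onestep}. Thus, if $r=\rho\,(2\Lambda)^{-n_*}$, we obtain by induction
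\[
|\eta_n|\le(2\Lambda)^{n_*}2^{-n}|\tilde x-x|\le\rho.
\]
Since the $T_j$ and the $\Gamma_j$ are finite in number, both estimates follow.
\end{proof}

We will also need a global condition.

\begin{assumption}\label{A2}
For every $x\in H$, the points $S_T(x,f)$, with $T\geq 0$ and $f\in L^2(0,T;\R^m)$, are dense in $H$.
\end{assumption}

The next result is due to Agrachev and Sarychev \cite{AS}. In Appendix \ref{app} we recall a short proof, which shows that the force $h$ plays no role.

\begin{proposition}\label{control}
Assumption \ref{A2} holds for every $h\in H$, if the range of $Q$ contains the four fields \eqref{four}.
\end{proposition}

\section{The quasi-potential}

As the control is degenerate, we relax the condition at the final time, as in \cite{M1}, and define
\[
U(x,y)=\lim_{\delta\searrow0}\ \inf\big\{J_T(f)\,:\,T\ge0,\ |S_T(x,f)-y|<\delta\big\},\qquad x,y\in H.
\]
A control which takes $y$ into an open set does the same for all the points near $y$. Therefore
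\begin{equation}\label{triangle}
U(x,z)\le U(x,y)+U(y,z).
\end{equation}
We now show that nothing changes if the initial condition is relaxed as well.

\begin{proposition}\label{lsc}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item If $x_n\to x$ and $S_{T_n}(x_n,f_n)\to y$, for arbitrary times $T_n\ge0$, then
\[
U(x,y)\le\liminf_{n\to\infty}J_{T_n}(f_n).
\]
In particular, $U$ is lower semi-continuous on $H\times H$.
\item There are $r,c>0$ such that $U(x,y)\le c\,|x-y|^2$, for $y\in\cO$ and $|x-y|<r$.
\item If $x$ and $y$ belong to the same $\omega$-limit set, then $U(x,y)=0$. Moreover, $U(x,S_tx)=U(S_tx,x)=0$, for $x\in\cO$ and $t\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We can assume that the actions are bounded, and we extend $f_n$ by zero. We apply Proposition \ref{shadow} to the compact set $\{x,x_1,x_2,\dots\}$, and shadow the path from $x_n$ by a path from $x$. This gives $\tilde f_n$ with $\|\tilde f_n-f_n\|_{L^2}\to0$ and $S_{T_n}(x,\tilde f_n)\to y$.

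(2) We apply Proposition \ref{shadow}, with $f=0$, to an absorbing ball of $V$, which is compact in $H$. Suppose first that $S_{t_n}z\to y$, with $t_n\to\infty$, and let $|x-y|<r$. For $k$ large, we can shadow the trajectory of $S_{t_k}z$ starting from $x$, with action at most $c\,|x-S_{t_k}z|^2$. The shadowing path, at the times $t_n-t_k$, converges to $y$ as $n\to\infty$. Letting $k\to\infty$, we get the estimate. It extends to all $y\in\cO$ by lower semi-continuity.

(3) If $S_{t_n}z\to x$ and $S_{s_n}z\to y$, with $s_n>t_n$, we use (1) with $f_n=0$. The last statement follows for the points of an $\omega$-limit set, and then for all $x\in\cO$ by lower semi-continuity.
\end{proof}

We say that $x,y\in\cO$ are \emph{equivalent} if $U(x,y)=U(y,x)=0$. By Proposition \ref{lsc}, the equivalence classes are compact and positively invariant under $S_t$.

\begin{assumption}\label{A3}
The set $\cO$ consists of finitely many equivalence classes $K_1,\dots,K_\ell$.
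\end{assumption}

Under Assumption \ref{A1}, this is true if $\cO$ is a finite union of $\omega$-limit sets, such as steady states, periodic orbits or transitive invariant sets. By \eqref{triangle}, the quantities
\[
U_i(y)=U(x,y),\quad x\in K_i,\qquad\qquad U_{ij}=U_i(y),\quad y\in K_j,
\]
are well defined. Assumption \ref{A2} and Proposition \ref{lsc}(2) imply that $U_{ij}<\infty$.

An \emph{$i$-graph} is a set of arrows $j\to k$ between the indices $1,\dots,\ell$, without cycles, such that one arrow leaves each $j\neq i$ and none leaves $i$. We set
\begin{equation}\label{weights}
W_i=\min_{i\text{-graphs }g}\ \sum_{(j\to k)\in g}U_{jk},\qquad w_i=W_i-\min_jW_j .
\end{equation}

\begin{lemma}\label{unique}
The vector $(w_i)$ is the only $a\in\R^\ell$ such that $\min_ia_i=0$ and
\begin{equation}\label{balance}
\min_{i\in\Sigma,\ j\notin\Sigma}(a_i+U_{ij})=\min_{i\in\Sigma,\ j\notin\Sigma}(a_j+U_{ji}),
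\end{equation}
for every nonempty proper subset $\Sigma$ of $\{1,\dots,\ell\}$.
\end{lemma}

\begin{proof}
Consider the Markov chain on $\{1,\dots,\ell\}$ with jump rates $e^{-U_{ij}/\eps}$. By the tree formula \cite[Chapter 6, Lemma 3.1]{FW}, its invariant distribution satisfies $-\eps\log\pi_\eps(i)\to w_i$. The stationary fluxes into and out of $\Sigma$ are equal, and taking logarithms we get \eqref{balance} for $(w_i)$.

Let $a$ be another solution, let $M=\max_i(a_i-w_i)$, and let $\Sigma$ be the set where this maximum is attained. Suppose that $\Sigma$ is proper. When we replace $w$ by $a$, the left hand side of \eqref{balance} changes by $M$ and the right hand side by strictly less than $M$, which is impossible. Hence $a-w$ is constant, and the constant is zero.
\end{proof}

\section{Large deviations for the invariant measures}

\begin{theorem}\label{ldp}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, the family $\{\mu_\eps\}$ satisfies a large deviation principle in $H$, with speed $1/\eps$ and good rate function
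\[
I(y)=\min_{1\le i\le\ell}\big(w_i+U_i(y)\big).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{tight} and \cite[Lemma 4.1.23]{DZ}, every sequence $\eps\to0$ has a subsequence along which $\mu_\eps$ satisfies a large deviation principle, with some good rate function $I_*$. It is enough to show that $I_*=I$. From now on, $\eps$ runs along such a subsequence.

\emph{Step 1.} Let $u^\eps$ be the stationary solution with law $\mu_\eps$. The random variables $u^\eps(0)$ and $\sqrt\eps\beta$ are independent and exponentially tight. Hence, by Schilder's theorem and the contraction principle, $u^\eps$ satisfies a large deviation principle in $C([0,T];H)$, with good rate function
\begin{equation}\label{pathrate}
u\mapsto\inf\big\{I_*(x)+J_T(f)\,:\,u=S_\cdot(x,f)\big\}.
\end{equation}
As $u^\eps(T)$ has law $\mu_\eps$, the uniqueness of the rate function gives
\begin{equation}\label{dpp}
I_*(y)=\inf\big\{I_*(x)+J_T(f)\,:\,S_T(x,f)=y\big\},\qquad T>0.
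\end{equation}

\emph{Step 2.} By \eqref{dpp} and the lower semi-continuity of $I_*$,
\[
I_*(y)\le I_*(x)+U(x,y).
\]
Thus $I_*$ takes a constant value $a_i$ on each $K_i$. We claim that
\begin{equation}\label{repr}
I_*(y)=\min_i\big(a_i+U_i(y)\big).
\end{equation}
Only the inequality $\ge$ has to be proved, and we can assume that $I_*(y)<\infty$. Choose $(x_n,f_n)$ with $S_n(x_n,f_n)=y$ and $I_*(x_n)+J_n(f_n)\le I_*(y)+1/n$. The points $x_n$ are bounded, since $I_*$ is good. By Lemma \ref{entry} there are $t_n\le n$ such that, along a subsequence, $z_n=S_{t_n}(x_n,f_n)$ converges to a point of some $K_i$. Using \eqref{dpp} on $[0,t_n]$, we have
\[
I_*(y)+\frac1n\ge I_*(z_n)+\frac12\int_{t_n}^n|f_n(t)|^2\,dt.
\]
By Proposition \ref{lsc}(1), the lower limit of the right hand side is at least $a_i+U_i(y)$. This proves \eqref{repr}. As $\min I_*=0$, we have $\min_ia_i=0$, and then all the $a_i$ are finite.

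\emph{Step 3.} We show that $(a_i)$ satisfies \eqref{balance}. Fix $\Sigma$, two indices $i\in\Sigma$ and $j\notin\Sigma$, and $\eta,M>0$. Let $F$ and $F'$ be the closed $\delta$-neighborhoods of $\bigcup_{k\in\Sigma}K_k$ and $\bigcup_{k\notin\Sigma}K_k$, with $\delta$ so small that they are disjoint. There is a path from $K_i$ to the interior of $F'$, of some duration $T$, with action at most $U_{ij}+\eta$. Let $T_*$ be given by Lemma \ref{entry}, for this $\delta$ and for some $R\geq M$ such that $\{I_*\le M\}$ lies in the ball of radius $R$.

For $t\ge T_*$, let $E_t$ be the event that $u^\eps$ visits $F\cup F'$ during $[t-T_*,t]$ and that the last of these visits is to $F$. By stationarity $\Prob(E_t)$ does not depend on $t$, so that
\begin{equation}\label{flux}
\Prob(E_{T_*}\setminus E_{T_*+T})=\Prob(E_{T_*+T}\setminus E_{T_*}).
\end{equation}
The event on the left contains $\{u^\eps(T_*)\in\operatorname{int}F,\ u^\eps(T_*+T)\in\operatorname{int}F'\}$. Hence, by \eqref{pathrate},
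\[
\liminf_{\eps\to0}\eps\log\Prob(E_{T_*}\setminus E_{T_*+T})\ge-(a_i+U_{ij}+\eta).
\]
On the event on the right of \eqref{flux}, one of the following happens.
\begin{enumerate}
\item[(a)] $\dist(u^\eps(t),\cO)\ge\delta$, for all $t\le T_*$.
\item[(b)] $u^\eps(s)\in F'$ and $u^\eps(t)\in F$, for some $0\le s\le t\le T_*+T$.
\end{enumerate}
Both conditions define closed sets of paths. By the choice of $T_*$, the function \eqref{pathrate} is at least $M$ on the first one. By \eqref{dpp}, on the second one it is at least
\[
m_\delta=\inf\big\{I_*(x)+J_t(f)\,:\,x\in F',\ t\geq0,\ S_t(x,f)\in F\big\}.
\]
Therefore \eqref{flux} gives $\min(M,m_\delta)\le a_i+U_{ij}+\eta$. Since the classes are compact and $I_*$ is lower semi-continuous, Proposition \ref{lsc}(1) implies
\[
\liminf_{\delta\to0}m_\delta\ge\min_{k\in\Sigma,\ l\notin\Sigma}(a_l+U_{lk}).
\]
As $M,\eta,i$ and $j$ are arbitrary, the right hand side of \eqref{balance} does not exceed the left hand side. Replacing $\Sigma$ by its complement, we get equality.

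By Lemma \ref{unique} we have $a_i=w_i$, and \eqref{repr} becomes $I_*=I$.
\end{proof}

\section{Generic forces and noise on four modes}

Our aim in this section is to verify Assumption \ref{A1} at the steady states, without any freedom in the choice of the control.

\begin{theorem}\label{generic}
Let $\nu>0$ and let $q\in H$ be smooth and different from zero. There is an open and dense set $\mathcal G\subset H$ such that, for every $h\in\mathcal G$, the steady states are finite in number and each of them satisfies
\begin{equation}\label{hautus}
L(u)^tp=\lambda p,\quad\operatorname{Re}\lambda\le0,\quad\lb p,q\rb=0\quad\Longrightarrow\quad p=0.
\end{equation}
\end{theorem}

For $u\in D(A)$, both $L(u)$ and $L(u)^t$ differ from $\nu A$ by bounded operators from $V$ to $H$, which are linear and continuous in $u$. Let $\mathcal B$ be the set of all $u\in D(A)$ for which \eqref{hautus} fails. If $|p|=1$ and $L(u)^tp=\lambda p$, then $\lambda=\nu\|p\|^2+O(\|p\|)$. Hence, when $\operatorname{Re}\lambda\le0$, both $\lambda$ and $\|p\|$ are bounded, locally uniformly in $u$. It follows by compactness that $\mathcal B$ is closed.

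\begin{proposition}\label{nowhere}
The set $\mathcal B$ has empty interior in $D(A)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{generic}]
We recall from \cite{FT} and \cite[Section 10]{Te} that the map $\mathcal F(u)=\nu Au+B(u)$, from $D(A)$ to $H$, is smooth, proper and Fredholm of index zero, and that its regular values form an open and dense set. Over a small ball of regular values, $\mathcal F$ is a trivial covering with finitely many sheets. By Proposition \ref{nowhere}, the closed set $\mathcal F(\mathcal B)$ is nowhere dense in such a ball. We take as $\mathcal G$ the set of regular values which are not in $\mathcal F(\mathcal B)$.
\end{proof}

To prove Proposition \ref{nowhere} we need an elementary fact about oscillating solutions of elliptic equations. We denote by $\cS^\rho$ the class of sequences $(v_n)$ of smooth functions on $\T^2$ such that $\|v_n\|_{C^j}\le c_jn^\rho$ for every $j$, and we put $\cS^\infty=\bigcup_\rho\cS^\rho$. The index $n$ will be omitted. Integrating by parts, we have
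\begin{equation}\label{osc}
\int_{\T^2}v\,e^{in\kappa\cdot\xi}\,d\xi=O(n^{-N}),\qquad v\in\cS^\infty,\quad\kappa\in\Z^2\setminus\{0\},\quad N\ge1.
\end{equation}
The proof of the following lemma is postponed to Appendix \ref{app}.

\begin{lemma}\label{wkb}
Let $\mathcal M$ be the sum of $\nu\Delta^2$ and of a differential operator of order at most three, with smooth coefficients. Let $Z\subset\Z^2$ be a finite set containing $0$. Suppose that the $L^2$ norm of $F$ is bounded by a power of $n$ and that
\[
\mathcal MF=\sum_{\kappa\in Z}b_\kappa e^{in\kappa\cdot\xi},\qquad b_\kappa\in\cS^{\rho_\kappa}.
\]
Then $F=\sum_{\kappa\in Z}v_\kappa e^{in\kappa\cdot\xi}$, where $v_0\in\cS^\infty$ and
\[
v_\kappa-\frac{b_\kappa}{\nu|n\kappa|^4}\in\cS^{\rho_\kappa-5},\qquad\kappa\neq0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{nowhere}]
Suppose that $\mathcal B$ contains a nonempty open set $\mathcal U$. We proceed in four steps.

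\emph{Step 1.} After shrinking $\mathcal U$, there are smooth functions $\lambda(u),c(u)\in\mathbb C$ and smooth, nowhere vanishing functions $p(u),z(u)$, with values in the complexification of $D(A)$, such that
\begin{equation}\label{branches}
L(u)^tp=\lambda p,\qquad\lb p,q\rb=0,\qquad(L(u)-\lambda)z=c\,q,\qquad\lb p,z\rb=0.
\end{equation}

We use repeatedly that the kernels of a smooth family of Fredholm operators form a smooth bundle on the open set where their dimension is minimal. Locally in $u$, the eigenvalues with nonpositive real part are enclosed by a fixed contour which avoids the spectrum. The corresponding spectral subspace $X(u)$ of $L(u)^t$ is smooth in $u$ and has a fixed finite dimension $d$. Its subspace
\[
Y(u)=\big\{p\in X(u)\,:\,\lb(L(u)^t)^jp,q\rb=0,\ 0\le j<d\big\}
\]
is invariant under $L(u)^t$, and it is not trivial because $u\in\mathcal B$. Shrinking $\mathcal U$, we can assume that $Y(u)$ is smooth in $u$. We then restrict to the open set where the number of distinct eigenvalues of $L(u)^t$ on $Y(u)$ is maximal. There these eigenvalues have locally constant multiplicities, and so they are smooth. We choose one of them, $\lambda(u)$, and after shrinking again we find a smooth eigenfunction $p(u)\in Y(u)$.

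Next, the operator
\[
(z,c)\mapsto\big((L(u)-\lambda(u))z-c\,q,\ \lb p(u),z\rb\big)
\]
is Fredholm of index zero. It is not onto, since its first component is annihilated by $p(u)$. Hence its kernel is not trivial, and on a smaller open set it has a smooth nowhere vanishing section $(z(u),c(u))$. As $q\neq0$, we have $z(u)\neq0$.

\emph{Step 2.} We differentiate the first equation in \eqref{branches} in a direction $w$, and pair the result with $z$. The term containing $Dp[w]$ equals $c\,\lb Dp[w],q\rb=0$, and the one containing $D\lambda[w]$ is a multiple of $\lb p,z\rb=0$. What remains is
\begin{equation}\label{identity}
\lb p(u),B(w,z(u))+B(z(u),w)\rb=0,\qquad u\in\mathcal U,\quad w\in D(A).
\end{equation}
We pass to stream functions, and write $u=\nabla^\perp\chi$, $w=\nabla^\perp\theta$, $p=\nabla^\perp\varphi$ and $z=\nabla^\perp\psi$, where $\nabla^\perp=(-\partial_2,\partial_1)$. With $\{\varphi,\psi\}=\nabla^\perp\varphi\cdot\nabla\psi$, we define
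\begin{align*}
N(\theta,\psi)&=\{\theta,\Delta\psi\}+\{\psi,\Delta\theta\},\\
G(\varphi,\theta)&=\Delta\{\varphi,\theta\}-\{\varphi,\Delta\theta\}=\{\Delta\varphi,\theta\}+2\sum_{i=1}^2\{\partial_i\varphi,\partial_i\theta\}.
\end{align*}
Then $N(\theta,\psi)=\curl(B(w,z)+B(z,w))$ and $\int\varphi\,N(\theta,\psi)=\int G(\varphi,\theta)\,\psi$. If we put
\[
\mathcal M=\nu\Delta^2+\lambda\Delta-N(\chi,\cdot),\qquad\mathcal M^t=\nu\Delta^2+\lambda\Delta-G(\cdot,\chi),
\]
then \eqref{branches} and \eqref{identity} give, for all $u\in\mathcal U$ and all smooth $\theta$,
\begin{equation}\label{stream}
\mathcal M^t\varphi=0,\qquad\mathcal M\psi=-c\curl q,\qquad\int_{\T^2}\varphi\,N(\theta,\psi)\,d\xi=0.
\end{equation}

\emph{Step 3.} We fix a trigonometric polynomial $u\in\mathcal U$. At this point $\psi$ is smooth and $\varphi$ is real analytic, by elliptic regularity. Let $\kappa_1,\kappa_2,\kappa_3\in\Z^2$ be pairwise non-parallel, with $\kappa_1+\kappa_2+\kappa_3=0$, and put
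\[
k_j=n\kappa_j,\qquad e_j=e^{ik_j\cdot\xi}.
\]
We differentiate \eqref{stream} at $u$, with respect to $\chi$, in the directions $e_2$ and $e_3$. The derivatives are extended to complex directions by multilinearity, and we denote them by the subscripts $2$, $3$ and $23$. For $j=2,3$ we get
\begin{align*}
\mathcal M\psi_j&=N(e_j,\psi)-\lambda_j\Delta\psi-c_j\curl q,\\
\mathcal M^t\varphi_j&=G(\varphi,e_j)-\lambda_j\Delta\varphi,\\
\mathcal M\psi_{23}&=N(e_2,\psi_3)+N(e_3,\psi_2)-\lambda_2\Delta\psi_3-\lambda_3\Delta\psi_2-\lambda_{23}\Delta\psi-c_{23}\curl q,\\
\mathcal M^t\varphi_{23}&=G(\varphi_3,e_2)+G(\varphi_2,e_3)-\lambda_2\Delta\varphi_3-\lambda_3\Delta\varphi_2-\lambda_{23}\Delta\varphi .
\end{align*}
Moreover, taking $\theta=a\,e_1$, with $a$ an arbitrary smooth function,
\begin{equation}\label{third}
\int\varphi_{23}\,N(ae_1,\psi)+\int\varphi_2\,N(ae_1,\psi_3)+\int\varphi_3\,N(ae_1,\psi_2)+\int G(\varphi,ae_1)\,\psi_{23}=0.
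\end{equation}
All these derivatives are values of fixed bounded multilinear maps. Hence the scalars, and the $L^2$ norms of the functions, are bounded by a power of $n$.

We now compute the leading terms. For $\{j,r,s\}=\{1,2,3\}$, we define
\[
\alpha_j=\frac{i\,k_j^\perp\cdot\nabla\psi}{\nu|k_j|^2},\qquad
\gamma_j=\frac{2\,(k_j\cdot\nabla)(k_j^\perp\cdot\nabla)\varphi}{\nu|k_j|^4},\qquad
\sigma_j=(k_r^\perp\cdot k_s)\big(|k_s|^2-|k_r|^2\big).
\]
These are homogeneous in $n$, of degrees $-1$, $-2$ and $4$, and $\sigma_j$ is symmetric in $r$ and $s$. For $v\in\cS^\rho$ and $v'\in\cS^{\rho'}$, the definitions of $N$ and $G$ give
\begin{equation}\label{rules}
\begin{aligned}
N(ae_j,\psi)&\simeq\nu|k_j|^4a\,\alpha_j\,e_j,&\qquad G(\varphi,ae_j)&\simeq\nu|k_j|^4a\,\gamma_j\,e_j,\\
N(ve_r,v'e_s)&\simeq\sigma_j\,vv'\,\bar e_j,&\qquad G(ve_r,v'e_s)&\simeq\sigma_r\,vv'\,\bar e_j.
\end{aligned}
\end{equation}
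Here $\simeq$ means that the amplitudes differ by a term one order lower in $n$, that is by an element of $\cS^2$, $\cS^1$, $\cS^{\rho+\rho'+3}$ and $\cS^{\rho+\rho'+3}$, respectively.

By Lemma \ref{wkb}, for $j=2,3$ the functions $\psi_j$ and $\varphi_j$ contain only the frequencies $0$ and $k_j$, and their amplitudes at $k_j$ are
\[
\alpha_j+\cS^{-2}\qquad\text{and}\qquad\gamma_j+\cS^{-3}.
\]
Thus the equations for $\psi_{23}$ and $\varphi_{23}$ contain only the four distinct frequencies $0$, $k_2$, $k_3$ and $k_2+k_3=-k_1$. The terms with the derivatives of $\lambda$ and $c$ do not contribute to the last one. By \eqref{rules} and Lemma \ref{wkb}, the amplitudes of $\psi_{23}$ and $\varphi_{23}$ at $-k_1$ are
\[
\frac{\sigma_1(\alpha_2+\alpha_3)}{\nu|k_1|^4}+\cS^{-2}\qquad\text{and}\qquad\frac{\sigma_2\gamma_2+\sigma_3\gamma_3}{\nu|k_1|^4}+\cS^{-3}.
\]
We substitute in \eqref{third}. By \eqref{osc}, only the products with total frequency zero matter. Up to $O(1)$, the four integrals are those of $a$ multiplied by
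\[
(\sigma_2\gamma_2+\sigma_3\gamma_3)\,\alpha_1,\qquad\sigma_2\gamma_2\alpha_3,\qquad\sigma_3\gamma_3\alpha_2,\qquad\sigma_1\gamma_1(\alpha_2+\alpha_3).
\]
The sum of these expressions is homogeneous of degree one in $n$. We divide by $n$ and let $n\to\infty$. As $a$ is arbitrary, we conclude that
\begin{equation}\label{theta}
\Theta:=\sum_{j=1}^3\sigma_j\gamma_j(\alpha_r+\alpha_s)=0\qquad\text{on }\T^2.
\end{equation}

\emph{Step 4.} We take $n=1$, identify $k_j$ with a complex number $\zeta_j$, and write $\partial=(\partial_1-i\partial_2)/2$ and $\bar\partial=(\partial_1+i\partial_2)/2$. Since $k_j\cdot\nabla=\zeta_j\partial+\bar\zeta_j\bar\partial$ and $k_j^\perp\cdot\nabla=i\zeta_j\partial-i\bar\zeta_j\bar\partial$, we have
\[
\alpha_j=\frac1\nu\Big(\frac{\bar\partial\psi}{\zeta_j}-\frac{\partial\psi}{\bar\zeta_j}\Big),\qquad
\gamma_j=\frac{2i}\nu\Big(\frac{\partial^2\varphi}{\bar\zeta_j^{\,2}}-\frac{\bar\partial^2\varphi}{\zeta_j^2}\Big).
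\]
Let $(j,r,s)$ be a cyclic permutation. Then $\sigma_j=D\,d_j$, where $D=k_1^\perp\cdot k_2\neq0$ and $d_j=|\zeta_s|^2-|\zeta_r|^2$. With $\Pi=\zeta_1\zeta_2\zeta_3$, we have $1/\zeta_r+1/\zeta_s=-\zeta_j^2/\Pi$, so that
\[
\Theta=\frac{2iD}{\nu^2}\sum_{j=1}^3d_j\Big(\frac{\partial^2\varphi}{\bar\zeta_j^{\,2}}-\frac{\bar\partial^2\varphi}{\zeta_j^2}\Big)\Big(\frac{\bar\zeta_j^{\,2}}{\bar\Pi}\,\partial\psi-\frac{\zeta_j^2}{\Pi}\,\bar\partial\psi\Big).
\]
As $d_1+d_2+d_3=0$, equation \eqref{theta} reduces to
\begin{equation}\label{aka}
\Xi\ \partial^2\varphi\,\bar\partial\psi+\bar\Xi\ \bar\partial^2\varphi\,\partial\psi=0,\qquad\text{where}\quad\Xi=\frac1\Pi\sum_{j=1}^3d_j\,\frac{\zeta_j^2}{\bar\zeta_j^{\,2}}.
\end{equation}
For $(\zeta_1,\zeta_2,\zeta_3)=(1,\,2i,\,-1-2i)$ we have $(d_1,d_2,d_3)=(1,-4,3)$ and
\[
\Pi\,\Xi=1-4+3\,\frac{-7-24i}{25}=-\frac{24}{25}\,(4+3i)\neq0.
\]
If we multiply the three numbers $\zeta_j$ by $i$, we get another admissible triad, and $\Xi$ is replaced by $i\,\Xi$. The two corresponding equations \eqref{aka} imply
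\[
\partial^2\varphi\;\bar\partial\psi=0\qquad\text{on }\T^2.
\]
Since $p\neq0$, the function $\varphi$ is not constant, and by Fourier expansion $\partial^2\varphi$ is not identically zero. Being real analytic, it is different from zero on a dense set. Hence $\bar\partial\psi=0$, so that $\psi$ is constant and $z=0$. This contradicts Step 1.
\end{proof}

We can now put our results together.

\begin{theorem}\label{main}
Let $\nu>0$.
\begin{enumerate}
\item There is an open and dense set $\mathcal G\subset H$ with the following property. Suppose that $h\in\mathcal G$, that every trajectory $S_tx$ converges to a steady state, and that the range of $Q$ contains the four fields \eqref{four}. Then Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold.
\item For every $h\in H$ there is $N$ such that Assumptions \ref{A1} and \ref{A2} hold whenever the range of $Q$ contains $P_NH$.
\end{enumerate}
In the first case, and in the second one under Assumption \ref{A3}, the family $\{\mu_\eps\}$ satisfies a large deviation principle in $H$, with good rate function $I=\min_i(w_i+U_i)$, where the weights $w_i$ are given by \eqref{weights}.
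\end{theorem}

\begin{proof}
(1) Let $\mathcal G$ be given by Theorem \ref{generic}, with $q$ equal to one of the fields \eqref{four}. Then $\cO$ is the finite set of the steady states, so that Assumption \ref{A3} holds. Assumptions \ref{A1} and \ref{A2} follow from Propositions \ref{criteria}(1) and \ref{control}.

(2) We use Propositions \ref{criteria}(2) and \ref{control}, with $N\ge2$.

The last statement is Theorem \ref{ldp}.
\end{proof}

\section{Application to the transition problem}

In this section Assumptions \ref{A1}, \ref{A2} and \ref{A3} are in force. A class $K_i$ is called \emph{stable} if $U_{ij}>0$ for all $j\neq i$. The relation $U_{jk}=0$ is a partial order on the indices. Hence, for every $j$ there is a stable class $K_k$ with $U_{jk}=0$.

Suppose that there are at least two stable classes. We fix one of them, $K_i$, we denote by $\Sigma$ the set of the indices of the others, and we put
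\[
\bar U=\min_{k\in\Sigma}U_{ik},\qquad
\tau_x^{\eps,\delta}=\inf\Big\{t\ge0\,:\,\dist\Big(u^\eps_x(t),\bigcup_{k\in\Sigma}K_k\Big)\le\delta\Big\}.
\]

\begin{theorem}\label{transition}
For every $x\in K_i$,
\[
\lim_{\delta\to0}\,\liminf_{\eps\to0}\,\eps\log\E\,\tau_x^{\eps,\delta}=\lim_{\delta\to0}\,\limsup_{\eps\to0}\,\eps\log\E\,\tau_x^{\eps,\delta}=\bar U.
\]
In particular, this holds in the situation of Theorem \ref{main}(1).
\end{theorem}

\begin{proof}
We adapt the scheme of \cite[Chapter 6]{FW}. Fix $T,\kappa,M,\eta>0$ and a bounded set of initial data $y$. Since $\Phi$ is Lipschitz continuous on bounded sets, the Cameron-Martin formula and Schilder's theorem give, for small $\eps$ and uniformly in $y$,
\begin{align}
&\Prob\Big(\sup_{t\le T}|u_y^\eps(t)-S_t(y,f)|<\kappa\Big)\ge\tfrac12\,e^{-J_T(f)/\eps},\qquad\text{if }J_T(f)\le M,\label{low}\\
&\Prob\Big(\inf_{J_T(f)\le M}\ \sup_{t\le T}|u_y^\eps(t)-S_t(y,f)|\ge\kappa\Big)\le e^{-(M-\eta)/\eps}.\label{up}
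\end{align}

\emph{Step 1. Upper bound.} By It\^o's formula there is $c_0$ such that $\E|u^\eps_y(T)|^2\le\frac12|y|^2+c_0$, for all $T\ge1/\nu$ and $\eps\le1$. Let $\mathbb B=\{|y|^2\le2c_0+2\}$.

From every point of $\cO$ we can come at distance less than $\delta/2$ from $\bigcup_{k\in\Sigma}K_k$, with action less than $\bar U+\eta$. Indeed, we first approach a stable class at no cost, and if this class is $K_i$ we go on from there. By compactness, finitely many controls are enough for all the points in a neighborhood of $\cO$. By Lemma \ref{entry}, there is $T\ge1/\nu$ such that the same can be done before time $T$ from every $y\in\mathbb B$. Hence, by \eqref{low},
\[
\Prob(\tau_y^{\eps,\delta}\le T)\ge p_\eps:=\tfrac12\,e^{-(\bar U+\eta)/\eps},\qquad y\in\mathbb B.
\]
Let $g(y)=|y|^2+(c_0+1)/p_\eps$. Considering separately $y\in\mathbb B$ and $y\notin\mathbb B$, we find
\[
\E\big[g(u^\eps_y(T));\,\tau_y^{\eps,\delta}>T\big]\le g(y)-1.
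\]
By iteration, $\E\,\tau_x^{\eps,\delta}\le Tg(x)$, and this gives the upper bound.

\emph{Step 2. An embedded chain.} Let $\mathcal D=\{j:U_{ji}=0\}$, which contains $i$ and is disjoint from $\Sigma$. If $k\notin\mathcal D$, then $U_{kl}=0$ for some $l\in\Sigma$, and so $U_{ik}\ge\bar U$. We introduce an extra state $*$ and put $U_{j*}=\min_{k\notin\mathcal D}U_{jk}$.

Let $F_j$ be the closed $\delta$-neighborhood of $K_j$. By Proposition \ref{lsc}(1), if $\delta$ is small, then no path with action at most $U_{jk}-\eta$ leads from $F_j$ to the closed $2\delta$-neighborhood of $K_k$. By Lemma \ref{entry} there is $T_*$ such that every path from $\bigcup_jF_j$, with action at most $\max_{j,k}U_{jk}$, comes within $\delta/2$ of $\cO$ during $[1,T_*]$.

We set $s_0=0$, and let $s_{n+1}$ be the first time $t\ge s_n+1$ at which the solution is in $\bigcup_{j\in\mathcal D}F_j$. We put $Z_{n+1}=*$, and stop, if $s_{n+1}>s_n+T_*$ or if the solution visits $\bigcup_{k\notin\mathcal D}F_k$ during $[s_n,s_{n+1}]$. Otherwise, $Z_{n+1}$ is the index of the set $F_j$ which is visited at time $s_{n+1}$. By \eqref{up}, with $\kappa=\delta/2$,
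\begin{equation}\label{jump}
\Prob_y(Z_1=k)\le e^{-(U_{jk}-2\eta)/\eps},\qquad y\in F_j,\quad j\in\mathcal D,\quad k\in\mathcal D\cup\{*\}.
\end{equation}

Next, let $j\in\mathcal D$. The closure of $S_1F_j$ is compact and lies within $c\,\delta$ of $K_j$. By Proposition \ref{lsc}(2), for small $\delta$ we have $U(\cdot,K_i)<\eta$ on this set. As $K_i$ is positively invariant, compactness gives an integer $n_0$ with the following property. For every $y\in F_j$, there is a path with action at most $\eta$ which stays within $\delta/2$ of $K_i$ during some interval of length one contained in $[1,n_0]$. If the solution is in $F_i$ during such an interval, then $Z_n\in\{i,*\}$ for some $1\le n\le n_0$. By \eqref{low} and the strong Markov property, the first $n\ge1$ such that $Z_n\in\{i,*\}$ has mean at most
\[
N_\eps=2n_0\,e^{\eta/\eps},
\]
for every starting point in $\bigcup_{j\in\mathcal D}F_j$.

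\emph{Step 3. Lower bound.} Consider an excursion, which starts in $F_i$ and ends at the first $n\ge1$ with $Z_n\in\{i,*\}$. If it ends in $*$, then by erasing loops we find distinct states $i=j_0,j_1,\dots,j_r=*$, with $r\le\ell$, such that the transitions $j_{s-1}\to j_s$ occur in this order. Given the past up to any step of the excursion, the probability that a transition $j\to k$ occurs before its end is at most $N_\eps\,e^{-(U_{jk}-2\eta)/\eps}$, by \eqref{jump}. By \eqref{triangle}, we have $\sum_sU_{j_{s-1}j_s}\ge U_{i*}\geq\bar U$. Hence the excursion ends in $*$ with probability at most
\[
\pi_\eps=c\,e^{-(\bar U-3\ell\eta)/\eps},
\]
where $c$ does not depend on $\eps$ or on the starting point. An excursion which ends in $i$ lasts at least one unit of time and does not visit $\bigcup_{k\in\Sigma}F_k$. Therefore $\Prob(\tau_x^{\eps,\delta}\ge n)\ge1-n\pi_\eps$, for every $n$. As $\eta$ is arbitrary, the lower bound follows.
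\end{proof}

\appendix

\section{Proofs of the auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{tight}]
Let $\alpha=\nu/(4\|Q\|^2)$ and $F(u)=\exp(\alpha|u|^2/\eps)$. By It\^o's formula, the drift of $F(u^\eps_x)$ is
\[
\frac\alpha\eps\,F(u)\,\Big(-2\nu\|u\|^2+2\lb h,u\rb+\eps\operatorname{Tr}Q^tQ+2\alpha|Q^tu|^2\Big)\le\frac\alpha\eps\,F(u)\,(c-\nu|u|^2)\le-F(u)+e^{c_1/\eps},
\]
with constants independent of $\eps\le1$. By localization and Fatou's lemma,
\[
\E F(u^\eps_x(t))\le e^{-t}F(x)+e^{c_1/\eps}.
\]
By invariance, for every $N$,
\[
\int F\wedge N\,d\mu_\eps\le\int\big(e^{-t}F+e^{c_1/\eps}\big)\wedge N\,d\mu_\eps .
\]
Letting $t\to\infty$ and then $N\to\infty$, we obtain $\mu_\eps(|x|>R)\le e^{(c_1-\alpha R^2)/\eps}$. Moreover,
\[
\Prob\Big(\sup_{t\le1}|\sqrt\eps\beta(t)|>R\Big)\le4m\,e^{-R^2/(2m\eps)}.
\]
Outside these two events the stationary solution at time $1$ lies in a ball of $V$ which depends only on $R$, by Proposition \ref{basic}(1). Such a ball is compact in $H$.
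\end{proof}

\begin{proof}[Proof of Proposition \ref{control}]
We use the scaling method of \cite{GHM}. Let $\zeta\in H$ be smooth and let $a\in\R^m$. We claim that, for every $x\in H$,
\begin{equation}\label{scaling}
S_\delta(x+\delta^{-1/2}\zeta,\ \delta^{-1}a)-\delta^{-1/2}\zeta\ \longrightarrow\ x+Qa-B(\zeta)\quad\text{in }H,\qquad\delta\to0.
\end{equation}
If $u$ is the solution on the left, then $z(t)=u(\delta t)-\delta^{-1/2}\zeta$ satisfies
\[
z'+\delta\,(\nu Az+B(z)-h)+\delta^{1/2}\big(\nu A\zeta+B(\zeta,z)+B(z,\zeta)\big)=Qa-B(\zeta).
\]
For a smooth $x_0$, let $r(t)=z(t)-x_0-t(Qa-B(\zeta))$. The energy estimate gives $\frac d{dt}|r|^2\le c\,\delta^{1/2}(|r|^2+1)$ on $[0,1]$, with $c$ depending on $x_0$ but not on $\delta\le1$. Thus $\limsup_{\delta\to0}|r(1)|\le|x-x_0|$, and \eqref{scaling} follows by letting $x_0\to x$.

Let $\mathcal N$ be the set of all $\eta\in H$ such that, for every $x$, the point $x+\eta$ is in the closure of the set of the points reachable from $x$. By continuity, $\mathcal N$ is closed and stable under addition. By \eqref{scaling} with $\zeta=0$, it contains the range of $Q$. By \eqref{scaling} with $a=0$, if $\zeta$ is smooth and $\R\zeta\subset\mathcal N$, then $-B(\zeta)\in\mathcal N$.

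Suppose that $\mathcal N$ contains the linear span of the sine and cosine modes with wave vectors $k$ and $l$, where $k^\perp\cdot l\neq0$ and $|k|\neq|l|$. If $\zeta_1$ and $\zeta_2$ are such modes, with wave vectors $k$ and $l$, then $B(\zeta_1)=B(\zeta_2)=0$. Taking $\zeta=s(\zeta_1\pm\zeta_2)$, we see that $\mathcal N$ contains all the real multiples of $B(\zeta_1,\zeta_2)+B(\zeta_2,\zeta_1)$. These fields span the modes with wave vectors $k+l$ and $k-l$. Starting from $(1,0)$ and $(1,1)$, this operation produces all the nonzero wave vectors, see \cite[Section 4]{HM}. Hence $\mathcal N=H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wkb}]
For $\kappa\neq0$ we have
\[
\mathcal M(ve^{in\kappa\cdot\xi})=\nu|n\kappa|^4\,(v-\mathcal Rv)\,e^{in\kappa\cdot\xi},
\]
where the operator $\mathcal R$ maps $\cS^\rho$ into $\cS^{\rho-1}$. Let $v_\kappa$ be an asymptotic sum of the series $\sum_{j\ge0}\mathcal R^jb_\kappa/(\nu|n\kappa|^4)$. It is obtained by keeping the $j$-th term only for $n\ge n_j$, where $n_j$ increases fast enough. Then $v_\kappa$ has the stated leading term, and $\mathcal M(v_\kappa e^{in\kappa\cdot\xi})-b_\kappa e^{in\kappa\cdot\xi}$ belongs to every class $\cS^{\rho}$. The function
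\[
v_0=F-\sum_{\kappa\neq0}v_\kappa e^{in\kappa\cdot\xi}
\]
has $L^2$ norm bounded by a power of $n$, and $\mathcal Mv_0\in\cS^\infty$. The elliptic estimates $\|v_0\|_{H^{j+4}}\le c_j(\|\mathcal Mv_0\|_{H^j}+\|v_0\|_{L^2})$ show that $v_0\in\cS^\infty$.
\end{proof}

\end{document}
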